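\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Amenable group actions on geodesic Ptolemy spaces\\ without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
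Let a group act metrically properly and coboundedly on a geodesic Ptolemy space $X$, which need not be locally compact or $\CAT(0)$. We show that every amenable subgroup is virtually abelian and admits an equivariant $1$-Lipschitz map from $X$ to a Euclidean space which is a rough isometry on every orbit.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

The subject of this paper are the geodesic metric spaces $X$ in which any four points satisfy the Ptolemy inequality
\[
|xy|\,|uv|\le |xu|\,|yv|+|xv|\,|yu|.
\]
We call an isometric action of a group $G$ on $X$ {\em geometric} if it is metrically proper and cobounded. This means that for a basepoint $o$ all the sets $\{g\in G\mid |o\,go|\le r\}$ are finite, and that $X$ lies within bounded distance of the orbit $Go$. Proper and cocompact actions on geodesic spaces are geometric, but they force $X$ to be locally compact. A geometric action imposes no local condition on $X$.

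Foertsch and Schroeder \cite[Theorem 1.1, Corollary 1.4]{FS} proved the following. If a crystallographic, or virtually polycyclic, group acts properly and cocompactly on a geodesic Ptolemy space $X$, then there is a continuous equivariant rough isometry $X\to\R^n$. Here a {\em rough isometry} is a map with cobounded image which changes distances by a bounded amount. Our main result is

\begin{theorem}\label{thm:main}
Let $G$ act geometrically on a geodesic Ptolemy space $X$, and let $\Ga\subset G$ be any amenable subgroup. Then $\Ga$ contains some $\Z^n$ with finite index. Moreover, there are a proper and cocompact isometric action of $\Ga$ on the Euclidean space $\R^n$, a $\Ga$-equivariant map $\phi:X\to\R^n$ and a constant $A$ such that for all $x,y\in X$
\begin{equation}\label{eq:main}
|\phi(x)\phi(y)|\le |xy|\le|\phi(x)\phi(y)|+2\dist(x,\Ga o)+2\dist(y,\Ga o)+A.
\end{equation}
\end{theorem}

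Compared with \cite{FS}, the space need not be locally compact or complete, the group $\Ga$ is only amenable and need not act coboundedly, and the map is $1$-Lipschitz. The case $\Ga=G$ reads as follows.

\begin{corollary}\label{cor:main}
If an amenable group acts geometrically on a geodesic Ptolemy space $X$, then the group is virtually abelian and there is an equivariant $1$-Lipschitz rough isometry $X\to\R^n$.
\end{corollary}

Both statements extend to Ptolemy length spaces, since the ultrapower of such a space is a geodesic Ptolemy space on which $G$ still acts geometrically.

The proof needs the following result, which holds for arbitrary groups. In the terminology of Kar \cite{Ka}, it says in particular that $X$ is asymptotically $\CAT(0)$.

\begin{theorem}\label{thm:cones}
Let $X$ be a geodesic Ptolemy space with a geometric group action. Then there is a number $d$ such that every asymptotic cone of $X$ is a $\CAT(0)$ space of geometric dimension at most $d$.
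\end{theorem}

\subsection{Earlier work and outline of the main ideas}

In a recent preprint, Xu \cite{Xu} proved that locally compact geodesic Ptolemy spaces are $\CAT(0)$, as are complete ones of finite dimension. Xu also answered the question on invariant flats at the end of \cite{FS}. For proper $X$, Theorem \ref{thm:main} therefore follows from the work of Adams and Ballmann \cite{AB} and the flat torus theorem \cite[II.7]{BH}. For complete $\CAT(0)$ spaces which are finite dimensional at large scale, the Adams--Ballmann theorem is due to Caprace and Lytchak \cite{CL}. For geometric actions of $\Z^n$, the mere existence of a rough isometry can also be obtained from Burago's theorem on periodic metrics \cite{Bu} together with \cite{Sch}.

General geodesic Ptolemy spaces are not $\CAT(0)$ \cite{FLS}, and they are our concern here. The $\CAT(0)$ arguments rest on the convexity of the displacement functions $x\mapsto|x\,gx|$. It keeps the displacement bounded along a ray to a fixed point at infinity, and this produces large centralizers. In our setting geodesics are not unique and only the distance to a point is convex. Theorem \ref{thm:cones}, whose $\CAT(0)$ part is a short deduction from \cite{Xu}, controls displacements only up to sublinear errors.

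The key step is Proposition \ref{prop:linear}: the displacement of a single element grows linearly with the distance from an orbit of its centralizer. Here the Ptolemy inequality turns a sublinear displacement into the exact invariance of a horofunction. A rescaling argument in the style of Paulin \cite{P}, combined with \cite{CL}, then gives the missing bound on the displacement for amenable groups. As in \cite{BS} and \cite{AB}, we average horofunctions over an invariant measure. Since minima need not be attained, this yields only almost affine functions, but there are enough of them to prove polynomial growth. Finally we construct $\phi$ by a formula modelled on the Steiner point of a convex body.

\subsection{An example and outlook}

By \cite{FLS} there is a complete geodesic Ptolemy space in which two points $a,b$ have more than one midpoint. Let $B$ be a closed ball containing $a$ and $b$; it is convex. Glue copies $B_i$, $i\in\Z$, into a chain by identifying $b_i$ with $a_{i+1}$. Gluing two Ptolemy spaces at a point preserves the Ptolemy inequality, as one checks directly. So we obtain a complete geodesic Ptolemy space with a geometric action of $\Z$. Every nonempty invariant convex subset contains all geodesics from $a_0$ to $b_0$, and hence is not $\CAT(0)$. Thus one cannot reduce Theorem \ref{thm:main} to the $\CAT(0)$ case by passing to a convex core.

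We do not obtain an invariant flat in this generality. The corresponding question is stated at the end of the paper.

\section{Convexity and asymptotic cones}

From now on $G$ acts geometrically on the geodesic Ptolemy space $X$. We fix $o\in X$, a nonprincipal ultrafilter $\om$ on $\N$, and $w>0$ such that every point is within distance $w$ of a point of $Go$. For each $r$ there is a number $N(r)$ such that every closed ball of radius $r+w$ contains at most $N(r)$ points of $Go$. In particular, every ball of radius $r$ is covered by $N(r)$ closed balls of radius $w$.

A subset is {\em convex} if it contains all geodesics between its points, and a function is {\em convex} if it is convex along all geodesics. In a Ptolemy space the distance to a point is convex: apply the Ptolemy inequality to this point and three points of a geodesic. Ultralimits of geodesic Ptolemy spaces are complete geodesic Ptolemy spaces. An {\em asymptotic cone} of $X$ is an ultralimit of pointed spaces $(\frac1{R_k}X,x_k)$ with $R_k\to\infty$ and arbitrary $x_k\in X$.

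For two points $a,b$ of a geodesic Ptolemy space put
\[
W(a,b)=\lim_{\ep\to0^+}\diam\{x\mid\ |ax|,|bx|\le\tfrac12|ab|+\ep\}.
\]
We use three results of Xu \cite[Theorem 1.2, Lemma 2.3, Lemma 2.4]{Xu}. The third is a quantitative form of an argument from \cite{FLS}.

\begin{theorem}[Xu]\label{thm:xu}
Let all spaces be geodesic Ptolemy spaces.

(1) If $W$ vanishes identically, then the space is $\CAT(0)$.

(2) For points $a=(a_k)$, $b=(b_k)$ of an ultralimit, $W(a,b)=\lim_\om W(a_k,b_k)$, and $a,b$ have midpoints $x,y$ in the ultralimit with $|xy|=W(a,b)$.

(3) Let $x\ne y$ be midpoints of $a,b$. Let $x_s$ be the point at distance $s$ from $x$ on a geodesic from $x$ to $b$, and let $z_s$ be a midpoint of $x_s,y$. Then every midpoint $z$ of $x,y$ satisfies $\liminf_{s\to0^+}|zz_s|\ge|xy|^2/|ab|$.
\end{theorem}

\begin{lemma}\label{lem:W}
For all $a,b\in X$ we have $W(a,b)^2\le 2w\,|ab|$.
\end{lemma}

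\begin{proof}
Assume $W(a,b)>0$. By (2) there are midpoints $x,y$ of $a,b$ in the ultrapower $X^\om$ with $|xy|=W(a,b)$. Choose $z_s\in X^\om$ as in (3). Bounded subsets of $X^\om$ are covered by finitely many closed balls of radius $w$, because this is true in $X$. Hence there are $s_k\to0$ such that all $z_{s_k}$ lie in one of these balls. In the ultrapower of $X^\om$ the sequence $(z_{s_k})$ defines a midpoint $z$ of $x,y$ with $|zz_{s_k}|\le2w$ for all $k$. Now apply (3) in that space.
\end{proof}

The {\em geometric dimension} of a complete $\CAT(0)$ space is the supremum of the topological dimensions of its compact subsets. By Kleiner \cite[Theorems A and 7.1]{Kl}, a space of geometric dimension at least $m$ contains rescaled copies of any finite subset of $\R^m$ with bi-Lipschitz constant arbitrarily close to $1$. An upper bound on the geometric dimension passes to closed convex subsets and to ultralimits, see \cite[Section 2.1]{CL}.

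\begin{proof}[Proof of Theorem \ref{thm:cones}]
By Lemma \ref{lem:W} and Theorem \ref{thm:xu}(2), $W$ vanishes on every asymptotic cone. So the cones are $\CAT(0)$.

Suppose that some cone has geometric dimension at least $m\ge2$. Then there are $R_k\to\infty$ and points $o_k,p^\pm_{1,k},\dots,p^\pm_{m,k}\in X$ whose mutual distances, divided by $R_k$, converge to those of $0,\pm e_1,\dots,\pm e_m\in\R^m$. Let $F_k$ be the sum of the distance functions to the $2m$ points $p^\pm_{i,k}$, and choose $x_k$ with $F_k(x_k)\le\inf F_k+1$. Let $o_\infty,p_i^\pm,x$ be the limit points in the cone defined by $(\frac1{R_k}X,o_k)$. By $\CAT(0)$ comparison, a point $q$ at distance $s$ from $o_\infty$ on $[o_\infty,p_j^+]$ or $[o_\infty,p_j^-]$ satisfies
\begin{equation}\label{eq:cross}
|q\,p_i^\pm|\le\sqrt{1+s^2}\qquad(i\neq j).
\end{equation}
Since $F_k(x_k)\le F_k(o_k)+1$, the point $x$ lies on all the segments $[p_i^-,p_i^+]$, whose common midpoint is $o_\infty$. For $s=|o_\infty x|$, (\ref{eq:cross}) gives $1+s\le\sqrt{1+s^2}$. So $x=o_\infty$.

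Let $r=2w+2$, and let $y_{j,k}$ be the point at distance $r$ from $x_k$ on a geodesic to $p^+_{j,k}$. Put
\[
\delta^\pm_{ij}=\lim\nolimits_\om\big(|y_{j,k}\,p^\pm_{i,k}|-|x_k\,p^\pm_{i,k}|\big).
\]
For $i\ne j$, convexity along this geodesic and (\ref{eq:cross}) give $\delta^\pm_{ij}\le r(\sqrt{1+s^2}-1)/s$ for all $s\in(0,1)$, so $\delta^\pm_{ij}\le0$. Also $\delta^+_{jj}=-r$ and $\delta^-_{jj}\le r$. By the choice of $x_k$ we have $\sum_i(\delta^+_{ij}+\delta^-_{ij})\ge-1$. Hence $\delta^+_{ij}\ge-1$ for $i\ne j$, and
\[
\lim\nolimits_\om|y_{i,k}\,y_{j,k}|\ge\delta^+_{ij}-\delta^+_{ii}\ge r-1>2w.
\]
The points $y_{1,k},\dots,y_{m,k}$ lie in a ball of radius $r$. Thus $m\le N(r)$.
\end{proof}

We also need a consequence of \cite{CL}. For an isometry $g$ of a metric space let $\tau(g)=\lim_k\frac1k|x\,g^kx|$. This number does not depend on $x$, and $\tau(g)\le|x\,gx|$. For a finite set $S$ of isometries let $D_S(x)=\max_{s\in S}|x\,sx|$.

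\begin{lemma}\label{lem:cat}
Let an amenable group $\Ga$ with finite generating set $S$ act isometrically on a complete $\CAT(0)$ space $Y$ of finite geometric dimension. If $\tau(\ga)=0$ for all $\ga\in\Ga$, then $\inf_Y D_S=0$.
\end{lemma}

\begin{proof}
We use induction on the dimension. In dimension $0$ the space is a point. In general, $\Ga$ preserves a flat or fixes a point at infinity \cite[Theorem 1.6]{CL}.

Suppose that $\Ga$ preserves a flat $\R^m$. By the Tits alternative \cite{T} its linear part is virtually solvable, so the identity component of its closure in $O(m)$ is a torus. Hence a subgroup $\Ga_0$ of finite index has abelian linear part. The commutators of $\Ga_0$ act on the flat by translations, which are trivial since $\tau=0$. So the generators of $\Ga_0$ act as commuting isometries of $\R^m$. Each has a fixed point, again since $\tau=0$, and thus they have a common one. Then $\Ga$ has a finite orbit and fixes its barycenter.

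Suppose that $\Ga$ fixes the endpoint of a ray $c$. Then $t\mapsto|c(t)\,\ga c(t)|$ is nonincreasing for each $\ga$. Therefore $\Ga$ acts on $Y_1=\lim_\om(Y,c(k))$, still with $\tau=0$, and $\inf_{Y_1}D_S\ge\inf_YD_S$. The ray defines a line in $Y_1$ which every $\ga$ maps to a parallel line with the same orientation. The union of the parallel lines is a closed convex set $Y'\times\R$ \cite[II.2.14]{BH}. The group acts on the factor $\R$ by translations, hence trivially. Since $Y'$ has smaller dimension than $Y$, the induction hypothesis applies to $Y'$.
\end{proof}

\section{Horofunctions}

The {\em horofunction} of a sequence $p_k\in X$ with $|op_k|\to\infty$ is
\[
h(x)=\lim\nolimits_\om(|xp_k|-|op_k|).
\]
It is convex and $1$-Lipschitz. Given $x$ and $r$, let $y_k$ be the point at distance $r$ from $x$ on a geodesic to $p_k$. Balls contain only finitely many points of $Go$, so there is $z\in Go$ with
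\begin{equation}\label{eq:descent}
|zy_k|\le w\ \text{ for $\om$-almost all $k$,}\quad\text{and hence}\quad h(z)\le h(x)-r+w.
\end{equation}
In particular $h$ is not bounded below.

We call a function $f$ {\em quasi-invariant} under a group of isometries if $f\circ g-f$ is a constant $\chi(g)$ for each $g$ in the group. The homomorphism $\chi$ is the {\em character} of $f$. The next lemma is a quantitative form of \cite[Proposition 4.1]{FS}.

\begin{lemma}\label{lem:horo}
Let $h,h'$ be the horofunctions of $(p_k)$ and $(q_k)$.

(1) If $R_k\to\infty$ and $\frac1{R_k}(|op_k|,|oq_k|,|p_kq_k|)\to(s,t,e)$, then $th-sh'$ is $e$-Lipschitz.

(2) If $|p_kq_k|/|op_k|\to0$, then $h=h'$.

(3) If $g\in G$ and $|p_k\,gp_k|/|op_k|\to0$, then $h\circ g-h$ is constant.
\end{lemma}

\begin{proof}
By the Ptolemy inequality, $|xp_k|\,|yq_k|-|yp_k|\,|xq_k|\le|xy|\,|p_kq_k|$. The left side equals
\[
|yq_k|\,(|xp_k|-|yp_k|)-|yp_k|\,(|xq_k|-|yq_k|).
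\]
Dividing by $R_k$ gives (1) in the limit. Statement (2) is the case $s=t=1$, $e=0$. For (3), note that the horofunction of $(g^{-1}p_k)$ is $h\circ g-h(go)$.
\end{proof}

\section{Displacement functions}

For $S\subset G$ let $Z(S)$ be the centralizer of $S$ in $G$. The first two lemmas adapt standard arguments, compare \cite[II.6]{BH} and \cite[Section 5]{FS}.

\begin{lemma}\label{lem:centralizer}
For finite $S\subset G$ and $C\ge0$, the set $\{D_S\le C\}$ lies within bounded distance of $Z(S)o$.
\end{lemma}

\begin{proof}
Let $D_S(x)\le C$ and $|x\,go|\le w$. Each $g^{-1}sg$, $s\in S$, moves $o$ by at most $C+2w$. So only finitely many tuples $(g^{-1}sg)_{s\in S}$ occur. Let $g_1,\dots,g_l$ realize them all. Then $gg_i^{-1}\in Z(S)$ for some $i$, and $|x\,gg_i^{-1}o|\le w+|o\,g_io|$.
\end{proof}

\begin{lemma}\label{lem:tau}
(1) If $g\in G$ and $Y\subset X$ is nonempty, convex and $g$-invariant, then $\inf_{y\in Y}|y\,gy|=\tau(g)$.

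(2) For each $g\in G$ the sequence $|o\,g^ko|-k\tau(g)$, $k\in\N$, is bounded.

(3) There is $\tau_0>0$ with $\tau(g)\ge\tau_0$ for all $g\in G$ of infinite order.

(4) The finite subgroups of $G$ have bounded order.
\end{lemma}

\begin{proof}
(1), (2). Let $L$ be the infimum and $y_j\in Y$ a minimizing sequence. Then $g$ acts on $\lim_\om(Y,y_j)$, and its displacement there attains the minimum $L$ at the basepoint $y$. We claim that $|y\,g^ky|=kL$ for $k\in\N$. This is clear if $L=0$. Otherwise let $c$ be the unit speed concatenation of the $g$-translates of a geodesic from $c(0)=y$ to $gy$. Since $|c(t)c(t+L)|\ge L$ for all $t$, the curve $c$ is a local geodesic. So $t\mapsto|y\,c(t)|$ is convex and $1$-Lipschitz. It equals $t$ on $[0,L]$, hence on $[0,\infty)$. This proves the claim.

By Lemma \ref{lem:centralizer} all $y_j$ lie within some distance $R$ of $Z(g)o$. Thus $|y_j\,g^ky_j|$ and $|o\,g^ko|$ differ by at most $2R$. It follows that $\big||o\,g^ko|-kL\big|\le2R$ for all $k$, which gives (1) and (2).

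(3) If $\tau(g)=0$, then $g$ has finite order by (2). If $\tau(g)<1$, then by (1) $g$ is conjugate into the finite set $T=\{g'\mid|o\,g'o|\le1+2w\}$. So $\tau$ takes only finitely many values below $1$.

(4) Let $K$ be a subgroup of order $l$ and $x\in X$. Moving successively along geodesics towards the points of $Kx$ and using convexity, we find $y$ with $|yz|\le\frac1l\sum_{g\in K}|gx\,z|$ for all $z\in X$. Every point of $Ky$ has the same property. Applying it twice gives $\diam Ky\le(1-\frac1l)\diam Kx$. So $K$ has an orbit of diameter at most $1$, and is conjugate into $T$.
\end{proof}

The following is our substitute for the convexity of displacement functions.

\begin{proposition}\label{prop:linear}
For every $g\in G$ there is a constant $C$ such that for all $x\in X$ and $k\in\N$
\[
\dist(x,Z(g)o)\le C(1+|x\,gx|)\quad\text{and}\quad|x\,g^kx|\le k\tau(g)+C(1+|x\,gx|).
\]
\end{proposition}

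\begin{proof}
Suppose that there are points $p_j$ with $\dist(p_j,Z(g)o)>j(1+|p_j\,gp_j|)$. After moving $p_j$ by an element of $Z(g)$, we may assume that $o$ is a point of $Z(g)o$ closest to $p_j$. The horofunction $h$ of $(p_j)$ is then nonnegative on $Z(g)o$. By Lemma \ref{lem:horo}(3), $h\circ g-h$ is constant. The constant is $0$, since $h(g^ko)\ge0$ for all $k\in\Z$.

So for every $r$ the set $\{h\le-r\}$ is convex and $g$-invariant, and it is nonempty by (\ref{eq:descent}). By Lemma \ref{lem:tau}(1) it contains a point $y$ with $|y\,gy|\le\tau(g)+1$. By Lemma \ref{lem:centralizer}, $y$ is within a distance $R$ of $Z(g)o$, where $R$ does not depend on $r$. Hence $h(y)\ge-R$, a contradiction for $r>R$.

This proves the first inequality. The second follows, with a larger $C$, from $|x\,g^kx|\le|o\,g^ko|+2\dist(x,Z(g)o)$ and Lemma \ref{lem:tau}(2).
\end{proof}

\begin{proposition}\label{prop:below}
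Let $\Ga\subset G$ be finitely generated and amenable. Let $F:X\to\R$ be a convex Lipschitz function which is quasi-invariant under $\Ga$ and invariant under $Z(\Ga)$. Then $F$ is bounded below and $\Ga$-invariant.
\end{proposition}

\begin{proof}
Let $S$ be a finite generating set and $\chi$ the character of $F$. It suffices to find $C$ such that every nonempty sublevel set of $F$ meets $\{D_S\le C\}$. Indeed, $F$ is bounded on $\{D_S\le C\}$ by Lemma \ref{lem:centralizer}. So $F$ is then bounded below, and this forces $\chi=0$.

If there is no such $C$, there are nonempty sets $Y_j=\{F\le t_j\}$ with $\delta_j=\inf_{Y_j}D_S\to\infty$. Choose $x_j\in Y_j$ with $D_S(x_j)\le\delta_j+1$. Then $\Ga$ acts on the cone $\lim_\om(\frac1{\delta_j}X,x_j)$. Let $Y$ be the ultralimit of the sets $Y_j$ in this cone. By Theorem \ref{thm:cones} it is a complete $\CAT(0)$ space of finite geometric dimension. Moreover $D_S\ge1$ on $Y$.

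We check that $Y$ is $\Ga$-invariant. This is clear if $\chi=0$. Otherwise choose $\ga_0\in\Ga$ with $\chi(\ga_0)=-\kappa<0$. Let $M\geq 0$ and $F(x)\le t_j+M$. For large $k$, the point at the fraction $M/(k\kappa)$ of a geodesic from $x$ to $\ga_0^kx$ lies in $Y_j$ by convexity. Letting $k\to\infty$ we get $\dist(x,Y_j)\le M\tau(\ga_0)/\kappa$. So for each $\ga\in\Ga$, the set $\ga Y_j$ lies within a distance of $Y_j$ which is independent of $j$. Hence $\ga Y\subset Y$.

By Proposition \ref{prop:linear}, for each $\ga\in\Ga$ the numbers $\lim_\om|x_j\,\ga^kx_j|/\delta_j$ are bounded independently of $k$. So every element of $\Ga$ has bounded orbits in $Y$. This contradicts Lemma \ref{lem:cat}.
\end{proof}

\section{Abelian subgroups}\label{sec:abelian}

Let $\La\cong\Z^n$ be a subgroup of $G$. We write it additively and regard it as a lattice in $V=\La\otimes\R$. The function $\tau$ is homogeneous and subadditive on $\La$, so it extends to a seminorm $\|\cdot\|$ on $V$. This is a norm. Otherwise the symmetric convex set $\{\|\cdot\|<\tau_0\}$ would have infinite volume and would contain a nonzero lattice point by Minkowski's theorem, contrary to Lemma \ref{lem:tau}(3).

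The Ptolemy inequality for the points $(k\la_i)o$, $i=1,\dots,4$, gives for $k\to\infty$ the Ptolemy inequality for $\|\cdot\|$ on $\La$, and hence on $V$. A normed Ptolemy space is an inner product space by Schoenberg's theorem \cite{Sch}. Thus $V$ is Euclidean.

\begin{lemma}\label{lem:excess}
The nonnegative function $E(\la)=|o\,\la o|-\|\la\|$ is bounded on $\La$.
\end{lemma}

\begin{proof}
Write $D(\la)=|o\,\la o|$, choose $L\ge1$ with $D\le L\|\cdot\|$ on $\La$, and put $\ep=1/(16L)$. Choose a finite set $P\subset\La\setminus\{0\}$ such that every nonzero vector makes an angle at most $\ep$ with some element of $P$. By Lemma \ref{lem:tau}(2), $E$ is bounded on the multiples of the elements of $P$. The implied constants below do not depend on $\la$.

Let $\la\in\La$ with $R=\|\la\|$ large, and let $v\in P$ make an angle at most $\ep$ with $\la$. Let $a\in\Z v$ be closest to $\la$, and put $b=\la-a$. Then $\|b\|\le2\ep R$ and $\langle a,b\rangle=O(R)$. Hence
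\[
\|a\|^2+\|b\|^2=R^2+O(R),\qquad\|a-b\|=R+O(1)\ge R/2.
\]
Furthermore $D(a)^2=\|a\|^2+O(R)$ and $D(b)^2-\|b\|^2\le2L\|b\|E(b)\le\frac R4E(b)$. The Ptolemy inequality for $o,ao,\la o,bo$ now gives
\[
D(\la)\,\|a-b\|\le D(\la)D(a-b)\le D(a)^2+D(b)^2\le R^2+O(R)+\tfrac R4E(b).
\]
So $E(\la)\le C+\frac12E(b)$ with a constant $C$, where $\|b\|<\|\la\|$. Enlarge $C$ so that $E\le C$ at the finitely many $\la$ of small norm. Then $E\le2C$ by induction on $\|\la\|$.
\end{proof}

In particular $V$ embeds isometrically into an asymptotic cone of $X$. So
\begin{equation}\label{eq:rank}
n\le d,
\end{equation}
where $d$ is the number from Theorem \ref{thm:cones}.

For $v\in V\setminus\{0\}$ choose $\la_k\in\La$ with $\la_k/k\to v$, and let $h_v$ be the horofunction of $(\la_ko)$. By Lemma \ref{lem:horo}(2) it does not depend on the choice of the $\la_k$.

\begin{lemma}\label{lem:character}
The function $h_v$ is quasi-invariant under $Z(\La)$, and its character on $\La$ is $\la\mapsto-\langle v,\la\rangle/\|v\|$.
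\end{lemma}

\begin{proof}
For $g\in Z(\La)$ we have $|\la_ko\;g\la_ko|=|o\,go|$, so Lemma \ref{lem:horo}(3) applies. By Lemma \ref{lem:excess}, the homomorphism $\la\mapsto h_v(\la o)$ differs by a bounded amount from $\lim_k(\|\la_k-\la\|-\|\la_k\|)=-\langle v,\la\rangle/\|v\|$. So the two are equal.
\end{proof}

\begin{proposition}\label{prop:abelian}
Theorem \ref{thm:main} holds if $\Ga$ contains $\Z^n$ with finite index.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Take a normal subgroup $\La\cong\Z^n$ of finite index. Conjugation by $\ga\in\Ga$ preserves $\tau$ and so defines an orthogonal map $L_\ga$ of $V$. For $u\in V\setminus\{0\}$ put
\[
u^*=u/\|u\|^2,\qquad B_u=\|u\|\,h_{u^*}.
\]
By Lemmas \ref{lem:horo}(1) and \ref{lem:excess}, the function $\|v^*\|h_{u^*}-\|u^*\|h_{v^*}$ is $\|u^*-v^*\|$-Lipschitz. Since $\|u\|\,\|v\|\,\|u^*-v^*\|=\|u-v\|$, the function $B_u-B_v$ is $\|u-v\|$-Lipschitz on $X$. Equivalently, for fixed $x,y\in X$ the function $u\mapsto B_u(x)-B_u(y)$ is $|xy|$-Lipschitz on $V\setminus\{0\}$. Note that $B_u(o)=0$. By Rademacher's theorem we may define
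\[
\phi(x)=-\frac1{\operatorname{vol}U}\int_U\nabla_uB_u(x)\,du\ \in V,
\]
where $U$ is the unit ball of $V$. We obtain $\|\phi(x)-\phi(y)\|\le|xy|$.

By Lemma \ref{lem:character}, $B_u(\la o)=-\langle u,\la\rangle$. Hence $\phi(\la o)=\la$ for $\la\in\La$.

For $\ga\in\Ga$ the sequences $\ga\la_ko$ and $(L_\ga\la_k)o$ are at bounded distance. So Lemma \ref{lem:horo}(2) gives $B_{L_\ga u}(\ga x)-B_{L_\ga u}(\ga o)=B_u(x)$, and therefore
\[
\phi(\ga x)=L_\ga\phi(x)+\phi(\ga o).
\]
It follows that $\ga\cdot v=L_\ga v+\phi(\ga o)$ is an isometric action of $\Ga$ on $V$ for which $\phi$ is equivariant. The action is proper and cocompact, since $\La$ acts by its own translations.

Finally, for $x,y\in X$ and $\la,\la'\in\La$ we have
\begin{align*}
|xy|&\le\|\la-\la'\|+\sup E+|x\,\la o|+|y\,\la'o|\\
&\le\|\phi(x)-\phi(y)\|+\sup E+2|x\,\la o|+2|y\,\la'o|.
\end{align*}
As $\Ga o$ lies within bounded distance of $\La o$, this proves (\ref{eq:main}).
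\end{proof}

\section{Almost affine functions}

In this section $\Ga\subset G$ is an infinite, finitely generated, amenable subgroup which satisfies the following

\medskip
\noindent{\bf Assumption:} The center of $\Ga$ contains a subgroup $\La\cong\Z^n$, $n\ge0$, such that every element of $Z(\Ga)$ has a positive power in $\La$.

\begin{lemma}\label{lem:opposite}
Let $f:X\to\R$ be convex, Lipschitz, and quasi-invariant under $\Ga$ and $Z(\Ga)$. Then there is a convex function $f'$ such that $f+f'$ is bounded below and $\Ga$-invariant.
\end{lemma}

\begin{proof}
Both $\Ga$ and $Z(\Ga)$ lie in $Z(\La)$. By Lemma \ref{lem:character} we can take for $f'$ either $0$ or a positive multiple of some $h_v$, such that the character of $f+f'$ vanishes on $\La$. By the Assumption it then vanishes on $Z(\Ga)$. Now apply Proposition \ref{prop:below}.
\end{proof}

For a function $a$, a geodesic $c:[0,1]\to X$ of constant speed and $t\in[0,1]$ put
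\[
\Delta_{c,t}(a)=(1-t)\,a(c(0))+t\,a(c(1))-a(c(t)).
\]
Let $Y\subset X$ be nonempty, convex and $\Ga$-invariant. We denote by $\cA(Y)$ the set of all $1$-Lipschitz functions $a:X\to\R$ with $|\Delta_{c,t}(a)|\le1$ for all geodesics $c$ in $Y$ and all $t$. This set is $\Ga$-invariant, and $\cA(Y)\subset\cA(Y')$ if $Y'\subset Y$. The formula
\[
\rho_Y(x,y)=\sup\{|a(x)-a(y)|\mid a\in\cA(Y)\}
\]
defines a $\Ga$-invariant pseudometric on $X$.

\begin{definition}
Functions $a_1,\dots,a_m\in\cA(Y)$, $m\ge0$, form a {\em frame} on $Y$ if for each $i$ there is a sequence $\ga_k\in\Ga$ with $|o\,\ga_ko|\to\infty$ and
\[
\limsup_k\frac{a_i(\ga_ko)}{|o\,\ga_ko|}\le-\frac12,\qquad\lim_k\frac{a_j(\ga_ko)}{|o\,\ga_ko|}=0\quad\text{for }j<i.
\]
\end{definition}

These conditions do not change if $o$ is replaced by another point. Put $r=4w+10$ and $N=N(r)$.

\begin{lemma}\label{lem:frame}
A frame has at most $N$ elements.
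\end{lemma}

\begin{proof}
Let $x\in Y$. For each $i$ take a far term $\ga_k$ of the corresponding sequence, and let $y_i$ be the point at distance $r$ from $x$ on a geodesic to $\ga_kx$. This geodesic lies in $Y$. So $a_i(y_i)-a_i(x)\le-\frac r2+2$, and $|a_j(y_i)-a_j(x)|\le2$ for $j<i$. Hence $|y_iy_j|\ge a_j(y_i)-a_j(y_j)\ge\frac r2-4>2w$ for $j<i$. All $y_i$ lie in a ball of radius $r$, and the claim follows.
\end{proof}

Among all sets $Y$ as above, we fix one which carries a frame $a_1,\dots,a_m$ of the largest possible length.

\begin{lemma}\label{lem:enough}
There are $\kappa,C>0$ such that $\rho_Y(o,\ga o)\ge\kappa|o\,\ga o|-C$ for all $\ga\in\Ga$.
\end{lemma}

\begin{proof}
Otherwise there are $\ga_k\in\Ga$ with $|o\,\ga_ko|\to\infty$ and
\begin{equation}\label{eq:sublinear}
\rho_Y(o,\ga_ko)/|o\,\ga_ko|\to0.
\end{equation}
We construct a longer frame. Let $h_0$ be the horofunction of $(\ga_ko)$. The $1$-Lipschitz functions which vanish at $o$ form a compact space under pointwise convergence, on which $\Ga$ acts by $(\ga h)(x)=h(\ga^{-1}x)-h(\ga^{-1}o)$. Let $H$ be the closure of $\Ga h_0$. The function $\ga h_0$ is the horofunction of $(\ga\ga_ko)$, so it is quasi-invariant under $Z(\Ga)$ by Lemma \ref{lem:horo}(3). Hence all $h\in H$ are convex and quasi-invariant under $Z(\Ga)$.

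Since $\Ga$ is amenable, $H$ carries an invariant Radon probability measure $\mu$. The function $f(x)=\int_Hh(x)\,d\mu(h)$ is convex, $1$-Lipschitz, and quasi-invariant under $\Ga$ and $Z(\Ga)$. Let $F=f+f'$ be as in Lemma \ref{lem:opposite}, and put
\[
Y'=\{y\in Y\mid F(y)\le\inf\nolimits_YF+1/N\}.
\]
This set is nonempty, convex and $\Ga$-invariant. For every geodesic $c$ in $Y'$ and every $t$ we have
\begin{equation}\label{eq:defect}
\int_H\Delta_{c,t}(h)\,d\mu(h)=\Delta_{c,t}(f)\le\Delta_{c,t}(F)\le1/N,
\end{equation}
and the integrand is nonnegative.

Fix $x\in Y'$. By Lemma \ref{lem:horo}(2), $\ga h_0$ is also the horofunction of $(\ga\ga_kx)$. Let $y_{\ga,k}$ be the point at distance $r$ from $x$ on a geodesic to $\ga\ga_kx$. By (\ref{eq:descent}) there is $z_\ga\in Go$ such that $|z_\ga y_{\ga,k}|\le w$ for $\om$-almost all $k$, and $\ga h_0$ lies in the closed set
\[
H_\ga=\{h\in H\mid h(z_\ga)\le h(x)-r+w\}.
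\]
There are at most $N$ different points $z_\ga$, and so at most $N$ different sets $H_\ga$. They cover $\Ga h_0$ and hence $H$. Fix $\ga$ with $\mu(H_\ga)\ge1/N$, and define
\[
a_{m+1}=\frac1{\mu(H_\ga)}\int_{H_\ga}h\,d\mu(h).
\]
By (\ref{eq:defect}), $a_{m+1}\in\cA(Y')$. For infinitely many $k$ we have $a_{m+1}(y_{\ga,k})-a_{m+1}(x)\le-r+2w$. The geodesic from $x$ to $\ga\ga_kx$ lies in $Y'$, so for these $k$
\[
\frac{a_{m+1}(\ga\ga_kx)-a_{m+1}(x)}{|x\,\ga\ga_kx|}\le\frac{-r+2w+1}r\le-\frac12.
\]
For $j\le m$ we have $|a_j(\ga\ga_ko)-a_j(\ga o)|\le\rho_Y(o,\ga_ko)$. So $a_j(\ga\ga_ko)/|o\,\ga\ga_ko|\to0$ by (\ref{eq:sublinear}). Thus $a_1,\dots,a_{m+1}$ is a frame on $Y'$, contrary to the maximality of $m$.
\end{proof}

\begin{proposition}\label{prop:growth}
The group $\Ga$ has polynomial growth.
\end{proposition}

\begin{proof}
Fix $x\in Y$. By Lemma \ref{lem:enough} and invariance, we have $\rho_Y(p,q)\ge\kappa|pq|-C$ for all $p,q\in\Ga x$, after enlarging $C$. Let $r_1=8(w+1)/\kappa$ and $R\ge\max\{r_1,4C/\kappa\}$. For $p\in\Ga x$ with $|xp|\le R$, let $p'$ be the point at the fraction $t=r_1/R$ of a geodesic from $x$ to $p$. Then $|xp'|\le r_1$.

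Suppose that $|p'q'|\le2w$. Then $t\,|a(p)-a(q)|\le2w+2$ for all $a\in\cA(Y)$. Hence $\rho_Y(p,q)\le\kappa R/4$, and $|pq|\le R/2$. So the part of $\Ga x$ within distance $R$ of $x$ is a union of at most $N(r_1)$ sets of diameter at most $R/2$.

Therefore $\beta(R)=\#\{\ga\in\Ga\mid|x\,\ga x|\le R\}$ satisfies $\beta(R)\le N(r_1)\,\beta(R/2)$ for all large $R$, and $\beta$ is bounded by a polynomial. Since $|x\,\ga x|$ is at most a constant times the word length of $\ga$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:abelian} we only have to show that $\Ga$ contains some $\Z^n$ with finite index.

First let $\Ga$ be finitely generated and, as we may assume, infinite. By (\ref{eq:rank}) there is a free abelian subgroup $\La\subset Z(\Ga)$ of maximal finite rank. The group $\Ga'=\Ga\La$ is finitely generated and amenable, and $\La$ is central in it. An element of $Z(\Ga')$ lies in $Z(\Ga)$ and commutes with $\La$, so by maximality it has a positive power in $\La$. Thus Proposition \ref{prop:growth} applies to $\Ga'$.

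By Gromov's theorem \cite{Gr}, $\Ga'$ has a torsion free nilpotent subgroup of finite index. If this subgroup were not abelian, it would contain elements $a,b$ whose commutator $c\ne1$ commutes with both. Then $c^{k^2}=[a^k,b^k]$ would give $\tau(c)=0$, contrary to Lemma \ref{lem:tau}(3). So $\Ga'$, and with it $\Ga$, is virtually abelian.

For general $\Ga$ we argue as in \cite[II.7.5]{BH}. All finitely generated subgroups of $\Ga$ are virtually abelian. Let $\La\cong\Z^n$ be a subgroup of $\Ga$ with $n$ maximal, which exists by (\ref{eq:rank}). Let $\Ga_1\subset\Ga$ be finitely generated and contain $\La$. Then $\La$ has finite index in $\Ga_1$, and we bound this index.

Consider the action of $\Ga_1$ on $\R^n$ given by Proposition \ref{prop:abelian}. Its kernel is finite, hence of bounded order by Lemma \ref{lem:tau}(4). Its image is crystallographic, so by the Bieberbach theorems the index of its translation lattice $T$ is bounded in terms of $n$. By (\ref{eq:main}), an element $\ga$ which acts as a translation moves points by $\tau(\ga)$. So the nonzero vectors of $T$ have length at least $\tau_0$, which bounds the covolume of $T$ from below. The group $\La$ is torsion free and acts freely and cocompactly. Being abelian, it acts by translations, and its covolume is determined by $\tau|_\La$. Hence $[T:\La]$, and with it $[\Ga_1:\La]$, is bounded independently of $\Ga_1$.

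A subgroup $\Ga_1$ for which $[\Ga_1:\La]$ is maximal must equal $\Ga$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $\Ga=G$ the distances to $\Ga o$ in (\ref{eq:main}) are at most $w$. The image of $\phi$ contains an orbit of a cocompact action, so it is cobounded.
\end{proof}

We close with a problem that we could not settle. For locally compact spaces the answer is positive by \cite{Xu}.

\medskip
\noindent{\bf Open Question:} Let $\Z^n$ act geometrically on a complete geodesic Ptolemy space $X$. Does $X$ contain an invariant isometric copy of $\R^n$?

\end{document}
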